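\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,float}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem*{note*}{Note}
\newtheorem*{notation*}{Notation}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\lat}[1]{\langle #1\rangle}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\renewcommand{\arraystretch}{1.2}

\title{The Picard Groups of Bouyer's $(\zz/2\zz)^4$-invariant Quartics, Computed by Hand}
\author{Claude}
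\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouyer used a computer to find the lines and the Picard lattices of five families of
$(\zz/2\zz)^4$-invariant quartic K3 surfaces, and of two special members. We give a short proof
of his theorem that needs no computer. Averaging over the group turns lines into vectors of
square $-1$ in a unimodular lattice of rank $7$, where all seven cases can be treated together.
The argument also settles the one case in which two possibilities had been left open, so that
lines and conics generate the Picard group in every case.
\end{abstract}

\section{Introduction}

Let $\Gamma\cong(\zz/2\zz)^4$ act on $\pp^3$ through the involutions
$\gamma_1,\dots,\gamma_4$ which take $[x:y:z:w]$ to
\[
[y:x:w:z],\qquad [z:w:x:y],\qquad [x:y:-z:-w],\qquad [x:-y:z:-w].
\]
Write $[A,B,C,D,E]$ for the $\Gamma$-invariant surface cut out by
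\[
F=A(x^4+y^4+z^4+w^4)+Bxyzw+C(x^2y^2+z^2w^2)+D(x^2z^2+y^2w^2)+E(x^2w^2+y^2z^2).
\]
Barth and Nieto \cite{BN} determined which of these surfaces contain a line. Eklund \cite{Ek}
showed that a very general one has Picard rank $16$, with Picard group generated by conics.
Bouyer \cite{Bo} then treated the following seven cases:
\begin{itemize}
\item the whole family $\XX$, of dimension four,
\item the family $\XX_{C,D,E}$ of surfaces $[1,DE-2C,C,D,E]$,
\item the family $\XX_{C,D}$ of surfaces $[1,0,C,D,2C/D]$,
\item the family $\XX_B$ of surfaces $[1,B(2-B),B,B,B]$,
\item the family $\XX_C$ of surfaces $[1,0,C,0,0]$,
\item the surface $Y=[\sqrt{-3},12(\sqrt{-3}-1),6,6,-6]$,
\item the Fermat quartic $F_4=[1,0,0,0,0]$.
\end{itemize}
Our aim is a simple proof of his main theorem \cite[Thm 4.9]{Bo}, in a slightly stronger form.

\begin{thm*}[Summary of Theorem \ref{thm:main}]
In the order above, a very general member contains exactly $0$, $8$, $16$, $24$, $32$, $32$, $48$
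lines and has Picard rank $16$, $17$, $18$, $19$, $19$, $20$, $20$. Its Picard group is generated
by lines and conics, and is isometric to $E_8\lat{-1}\oplus U\oplus R\lat{-1}$, with $R$ as in
Table \ref{tab:lattices}.
\end{thm*}

\begin{rem*}
For $Y$, the theorem in \cite{Bo} offers two candidates for the lattice and leaves generation by
lines and conics undecided. For $\XX_{C,D,E}$, the lattice printed there is correct only after
renumbering the simple roots of $D_4$; we explain this at the end of Section \ref{sec:picard}.
\end{rem*}

The proof in \cite{Bo} is the only earlier one known to us. It uses the classification of Barth
and Nieto, the equations and intersection matrix of $320$ conics, point counts over finite fields,
the Artin--Tate formula and the Picard group of $F_4$. We need none of these. The only curves we
write down are lines on seven quadrics.

Several of our ingredients come from elsewhere. The lines on the quadrics appear in \cite{BN,Bo}.
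Finding the rank from the group action and a count of moduli is Eklund's method for $\XX$, and
proving primitivity by specialising to $F_4$ is Bouyer's idea. The invariant lattice of $\Gamma$
was computed by Garbagnati \cite{Ga} on Kummer surfaces. We derive the description we need from
the lines, by a binary code argument modelled on Nikulin's study of the Kummer lattice \cite{NiK}.
Degtyarev \cite{De} counts lines and conics on quartics with $16$ disjoint conics by related
lattice methods. The result for $F_4$ is classical (see \cite{In}), and the surfaces in $\XX_C$
were also studied by Boissi\`ere and Sarti \cite{BS}.

Section \ref{sec:lattices} sets up the lattices which appear in the answer, and Section
\ref{sec:lines} constructs the lines. In Section \ref{sec:picard} we split the cohomology into
characters of $\Gamma$, reduce the problem to a lattice of rank $7$, and deduce the theorem.

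\begin{note*}
We work over $\cc$. Lines and Picard groups of K3 surfaces are unchanged by an extension of
algebraically closed fields. So the results also hold for $Y$, $F_4$ and the geometric generic
fibres of the families over $\overline{\qq}$.
\end{note*}

\section{Lattices}\label{sec:lattices}

Lattices are integral and non-degenerate. We write $L\lat m$ for $L$ with its form multiplied by
$m$, $\lat m$ for the lattice with Gram matrix $(m)$, and $U$ for the hyperbolic plane. The
vectors of even square form a sublattice $L^{\ev}$, and $L$ is \emph{odd} if $L^{\ev}\neq L$.
Root lattices are positive definite, with
\[
A_n=\{y\in\zz^{n+1}:\textstyle\sum y_i=0\},\qquad D_n=\{y\in\zz^n:\textstyle\sum y_i\text{ is even}\}.
\]
The group $L^*/L$ carries a bilinear form $b_L$ with values in $\qq/\zz$ and, when $L$ is even, a
quadratic form $q_L$ with values in $\qq/2\zz$. Two lattices have the same \emph{genus} if they
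are isometric over $\rr$ and over every $\zz_p$. We use three standard facts.

\begin{thm}[{Nikulin \cite[\S1.6, Cor.\ 1.16.3, Cor.\ 1.13.3]{Ni}}]\label{thm:nikulin}\leavevmode
\begin{itemize}
\item[(a)] If $P$ is a primitive non-degenerate sublattice of a unimodular lattice $L$, then the
orthogonal projection $L\to P^*$ is onto and $b_{P^\perp}\cong-b_P$. If $L$ is even, then
$q_{P^\perp}\cong-q_P$.
\item[(b)] The genus of a lattice $L$ is determined by its parity, its signature and $b_L$.
\item[(c)] Let $L$ be even and indefinite, with $L^*/L$ generated by at most
$\operatorname{rank}L-2$ elements. Then every even lattice with the same signature and
discriminant quadratic form is isometric to $L$.
\end{itemize}
\end{thm}

The answer involves three sublattices of index two:
\begin{align*}
R_5&=\{(y;n)\in D_4\oplus\lat2: y_1+y_2\equiv n \bmod 2\},\\
R_7&=\{y\in A_7: y_1+y_2+y_3+y_4\equiv0 \bmod 2\},\\
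R_8&=\{y\in D_8: \tfrac12(y_1+\dots+y_8)\equiv0 \bmod 2\}.
\end{align*}
The left-hand sides are the coefficients in $y$ of a simple root: the branch root of $D_4$, the
middle root of $A_7$, and the last root of $D_8$. So these are the lattices written
$(D_4\oplus\lat2)^N$, $A_7^{I_{4,2}}$ and $D_8^{I_{8,2}}$ in \cite{Bo}, with the branch root of
$D_4$ numbered third.

\begin{table}[H]\centering
\begin{tabular}{c|c|c|c}
Case & $W$ & $T=W^{\ev}\lat2$ & $R$\\\hline
$\XX$ & $U^{\oplus2}\oplus\lat{-2}\oplus\lat{-1}$ & $U\lat2^{\oplus2}\oplus\lat{-4}\oplus\lat{-8}$ & $D_5\lat2\oplus\lat4$\\
$\XX_{C,D,E}$ & $U^{\oplus2}\oplus\lat{-3}$ & $U\lat2^{\oplus2}\oplus\lat{-24}$ & $A_2\lat2\oplus R_5$\\
$\XX_{C,D}$ & $U\oplus\lat{-4}\oplus\lat1$ & $U\lat2\oplus\lat{-8}\oplus\lat8$ & $R_7\oplus\lat8$\\
$\XX_B$ & $U\oplus\lat5$ & $U\lat2\oplus\lat{40}$ & $D_8\oplus\lat{40}$\\
$\XX_C$ & $U\lat2\oplus\lat1$ & $U\lat4\oplus\lat8$ & $R_8\oplus\lat8$\\
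$Y$ & $\lat2\oplus\lat3$ & $\lat4\oplus\lat{24}$ & $E_8\oplus\lat4\oplus\lat{24}$\\
$F_4$ & $\lat4\oplus\lat1$ & $\lat8\oplus\lat8$ & $E_8\oplus\lat8\oplus\lat8$
\end{tabular}
\caption{The lattices attached to each case}\label{tab:lattices}
\end{table}

\begin{lem}\label{lem:forms}
In each row of Table \ref{tab:lattices} we have $q_T\cong q_R$.
\end{lem}

\begin{proof}
The last two rows are clear. In the first, $W$ has the genus of
$\lat2\oplus\lat1\oplus\lat{-1}^{\oplus4}$ by Theorem \ref{thm:nikulin}(b). Over $\zz_2$,
multiplication by the quaternion $\sqrt{-7}+2i+j+k$ of norm $-1$ gives
$\lat{-1}^{\oplus4}\cong\lat1^{\oplus4}$. So $T\cong\lat4\oplus D_5\lat2$ over $\zz_2$, which
suffices as both discriminant groups are $2$-groups.

For the other rows, let $[a/n]$ be the form on $\zz/n\zz$ with value $a/n$ on a generator. Let
$\fu=q_{U\lat2}$ and $\fv$ be the forms on $(\zz/2\zz)^2$ whose two generators have product
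$\frac12$ and values $0,0$ and $1,1$ respectively. Below, exponents denote repeated entries.
\begin{center}
\begin{tabular}{c|c|l|c}
$L$ & $\det L$ & Vectors in $L^*$ & $q_L$\\\hline
$A_2\lat2$ & $12$ & $\frac12(1,-1,0)$,\quad $\frac12(0,1,-1)$,\quad $\frac13(1,-2,1)$ & $\fv\oplus[4/3]$\\
$R_5$ & $32$ & $(0,0,1,0;0)$,\quad $\frac12(1,-1,1,1;0)$,\quad $\frac14(2,2,0,0;1)$ & $\fv\oplus[5/8]$\\
$R_7$ & $32$ & $(0^3,1,-1,0^3)$,\quad $\frac12(-1,1^3,-2,0^3)$,\quad $\frac38(1^7,-7)$ & $\fu\oplus[-1/8]$\\
$D_8$ & $4$ & $\frac12(1^8)$,\quad $\frac12(-1,1^7)$ & $\fu$\\
$R_8$ & $16$ & $\frac14(5,1^7)$,\quad $\frac12(-1,1^7)$ & $q_{U\lat4}$
\end{tabular}
\end{center}
In each row the vectors have the same squares modulo $2$, and products modulo $1$, as the standard
generators of the form on the right. That form is non-degenerate, so it is a quotient of the
subgroup of $L^*/L$ which they span. It has order $\det L$, so it is $q_L$. To finish, note that
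$\fv\oplus\fv\cong\fu\oplus\fu$, as both have Arf invariant $0$, and that
$[-1/24]\cong[4/3]\oplus[5/8]$, by taking $8$ and $9$ times the generator.
\end{proof}

\section{The Families and Lines}\label{sec:lines}

We use the classical labelling of $\Gamma$ by the even subsets of $\{1,\dots,6\}$ modulo
complements, with symmetric difference as addition. Put
\[
\gamma_1=45,\quad\gamma_2=16,\quad\gamma_3=12,\quad\gamma_4=34,
\qquad\text{so that}\quad\gamma_1\gamma_2=23,\quad\gamma_3\gamma_4=56.
\]
The non-trivial elements of $\Gamma$ become the $15$ \emph{edges} $e$ of the complete graph on six
vertices. The non-trivial characters are $\chi_e(g)=(-1)^{|e\cap g|}$. A \emph{triangle} is a set
$\tau$ of three vertices, and $\tau'$ denotes its complement. The edges of $\tau$ and the identity
form a subgroup $\Gamma_\tau$. The character $\chi_e$ is trivial on $\Gamma_{\tau'}$ exactly when
$e$ is an edge of $\tau$.

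Table \ref{tab:quadrics} parametrises seven quadrics by $([s:t],[u:v])\in\pp^1\times\pp^1$. Its
fourth column lists the elements of $\Gamma$ which act as $s\mapsto-s$, $s\leftrightarrow t$,
$u\mapsto-u$ and $u\leftrightarrow v$. Thus $\Gamma_\tau$ acts only on the first factor and
$\Gamma_{\tau'}$ only on the second.

\begin{table}[H]\centering\small
\begin{tabular}{c|c|c|c|c|c}
 & Equation & $[x:y:z:w]$ & Elements & $\tau,\ \tau'$ & Condition\\\hline
$Q_1^-$ & $xy-zw$ & $[su:tv:sv:tu]$ & $34,23,56,16$ & $234,\ 156$ & $2C+B=DE$\\
$Q_1^+$ & $xy+zw$ & $[su:tv:sv:-tu]$ & $34,14,56,25$ & $134,\ 256$ & $2C-B=DE$\\
$Q_2^-$ & $xz-yw$ & $[su:sv:tv:tu]$ & $12,23,56,45$ & $123,\ 456$ & $2D+B=CE$\\
$Q_2^+$ & $xz+yw$ & $[su:sv:tv:-tu]$ & $12,14,56,36$ & $124,\ 356$ & $2D-B=CE$\\
$Q_3^-$ & $xw-yz$ & $[su:sv:tu:tv]$ & $12,16,34,45$ & $126,\ 345$ & $2E+B=CD$\\
$Q_3^+$ & $xw+yz$ & $[su:sv:tu:-tv]$ & $12,25,34,36$ & $125,\ 346$ & $2E-B=CD$\\\hline
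$Q_0$ & $x^2+y^2+z^2+w^2$ & $[su+tv:i(su-tv):$ & $35,13,46,24$ & $135,\ 246$ & $C=D=E=2\sqrt{-3}$,\\
 & & $\ sv-tu:i(sv+tu)]$ & & & $B=C(2-C)$
\end{tabular}
\caption{Seven invariant quadrics}\label{tab:quadrics}
\end{table}

\begin{lem}\label{lem:eight}
Let $X=[1,B,C,D,E]$, with $C,D,E\neq\pm2$, satisfy the condition in a row of Table
\ref{tab:quadrics}. Then $X$ meets that quadric in eight distinct lines. Four of them are pairwise
skew and form a $\Gamma$-orbit with stabiliser $\Gamma_{\tau'}$; we say they have \emph{type}
$\tau$. The other four have type $\tau'$ in the same sense.
\end{lem}

\begin{proof}
Put $\alpha=s^4+t^4$, $m=s^2t^2$, $\beta=u^4+v^4$ and $n=u^2v^2$. On $Q_1^-$ we have
\[
F=\alpha\beta+Em\beta+D\alpha n+(2C+B)mn=(\alpha+Em)(\beta+Dn).
\]
The next five rows differ only by permuting $C,D,E$ and changing the sign of $B$. On $Q_0$ we have
$xyzw=m\beta-\alpha n$ and $x^4+y^4+z^4+w^4=-2\Sigma$, where
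\[
\Sigma=x^2y^2+z^2w^2+(x^2+y^2)(z^2+w^2)=-\alpha\beta-12mn.
\]
As $C^2=-12$, this gives $F=(2-C)(Cxyzw-\Sigma)=(2-C)(\alpha+Cm)(\beta-Cn)$. Finally, for
$c\neq\pm2$ the polynomial $r^4+cr^2+1$ has four distinct roots, of the form $\pm r^{\pm1}$.
\end{proof}

The theorem is unaffected by a change of coordinates. Exchanging $y$ and $w$ turns $\XX_C$ into
the family $[1,0,0,0,E]$. Substituting $(x,iy,iz,-w)$ turns $Y$ into the surface in the last row
of Table \ref{tab:quadrics}. We use these models from now on. Each of the five families, after
taking its closure in the chart $A=1$, is then an affine space through $F_4$. Table
\ref{tab:families} lists quadrics to which Lemma \ref{lem:eight} applies and the number of lines
they supply. Lines of different types are distinct, because their stabilisers differ.

\begin{table}[H]\centering
\begin{tabular}{c|c|c|c|c}
Case & Surfaces & Quadrics & Lines & $J$\\\hline
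$\XX$ & $[1,B,C,D,E]$ & none & $0$ & $\emptyset$\\
$\XX_{C,D,E}$ & $[1,DE-2C,C,D,E]$ & $Q_1^-$ & $8$ & $\{4\}$\\
$\XX_{C,D}$ & $[1,0,DE/2,D,E]$ & $Q_1^\pm$ & $16$ & $\{1,4\}$\\
$\XX_B$ & $[1,C(2-C),C,C,C]$ & $Q_1^+,Q_2^+,Q_3^+$ & $24$ & $\{1,2,3\}$\\
$\XX_C$ & $[1,0,0,0,E]$ & $Q_1^\pm,Q_2^\pm$ & $32$ & $\{1,2,4\}$\\
$Y$ & $\XX_B$ at $C=2\sqrt{-3}$ & $Q_1^+,Q_2^+,Q_3^+,Q_0$ & $32$ & $\{1,2,3,5\}$\\
$F_4$ & $[1,0,0,0,0]$ & $Q_1^\pm,Q_2^\pm,Q_3^\pm$ & $48$ & $\{1,2,3,4\}$
\end{tabular}
\caption{The seven cases}\label{tab:families}
\end{table}

\begin{notation*}
The last column selects some of the types $\tau_j$, $j\in J$, which occur on the surface, where
\[
\tau_1=134,\quad\tau_2=356,\quad\tau_3=125,\quad\tau_4=234,\quad\tau_5=246.
\]
Within any one set $J$, the only triangles with a common edge are $\tau_1$ and $\tau_4$. In each
case let $Z$ be the set of smooth members with $C,D,E\neq\pm2$. It is a connected complex manifold
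of dimension $4-|J|$, and it contains $F_4$ except in the case $Y$.
\end{notation*}

\begin{note*}
The surface $Y$ is smooth. Indeed, by \cite[Prop.\ 2.1]{Ek} a surface $[1,B,C,D,E]$ is smooth if
none of $2\pm C$, $2\pm D$, $2\pm E$, $4\pm B\pm2C\pm2D\pm2E$ and $16+B^2-4(C^2+D^2+E^2)+4CDE$
vanishes. For $Y$ the linear expressions have non-zero real part, and the last one is
$(C^2-4)^2=256$.
\end{note*}

\section{The Picard Group}\label{sec:picard}

\subsection{Splitting into characters}

Let $X$ be any smooth member of $\XX$, with hyperplane class $h$. The lattice $H=H^2(X,\zz)$ is
even and unimodular of signature $(3,19)$. The $\gamma_i$ have determinant $1$ and fix $F$, so
$\Gamma$ fixes the holomorphic $2$-form. Such an involution of a K3 surface has eight fixed points
\cite[Ch.\ 15, \S1]{Hu}, and hence trace $6$ on $H$. Therefore the trivial character occurs
$(22+15\cdot6)/16=7$ times in $H\otimes\rr$, and each $\chi_e$ occurs $(22-6)/16=1$ time. Since
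$h$ and the $2$-form are invariant, $H^\Gamma$ has signature $(3,4)$, and $K=(H^\Gamma)^\perp$ is
a negative definite sublattice of $\Pic X$ of rank $15$.

Choose $\epsilon_e\in H\otimes\rr$ in the eigenspace of $\chi_e$ with $\epsilon_e^2=-\frac12$.
Write each $\lambda\in H$ as
\[
\lambda=\bar\lambda+\sum_e\xi_e(\lambda)\,\epsilon_e ,
\]
where $\bar\lambda$ is its average over $\Gamma$. We identify $K$ with its image under
$\xi=(\xi_e)\colon H\to\rr^{15}$. On $H^\Gamma\otimes\qq$, let $(\ ,\ )$ denote \emph{twice} the
intersection form, and put $\eta=h/2$. With the usual dot product on $\rr^{15}$,
\begin{equation}\label{eq:form}
(\bar\lambda,\bar\mu)=2\,\lambda\cdot\mu+\xi(\lambda)\cdot\xi(\mu),\qquad
(\bar\lambda,\eta)=\lambda\cdot h,\qquad(\eta,\eta)=2.
\end{equation}
Parallel transport along a path of smooth members commutes with $\Gamma$ and fixes $h$. So it
preserves all of this structure, up to the signs of the $\epsilon_e$.

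\begin{lem}\label{lem:line}
Let $L\subset X$ be a line of type $\tau$ given by Lemma \ref{lem:eight}, and put
$\ell_\tau=\bar L$.
\begin{itemize}
\item[(a)] The vector $\xi(L)$ is $\pm1$ on the edges of $\tau$ and $0$ elsewhere. Changing any
two of these signs gives another line of type $\tau$.
\item[(b)] We have $\ell_\tau+\ell_{\tau'}=\eta$, $(\ell_\tau,\eta)=1$ and
$(\ell_\tau,\ell_\tau)=-1$.
\item[(c)] If Lemma \ref{lem:eight} also gives lines of a type $\sigma\neq\tau,\tau'$ on $X$, then
$(\ell_\tau,\ell_\sigma)$ is $1$ if $\tau$ and $\sigma$ share an edge, and $0$ otherwise.
\end{itemize}
\end{lem}

\begin{proof}
(a) As $\Gamma_{\tau'}$ fixes $L$, only edges $e$ of $\tau$ occur. The $\chi_e$-component of $L$
is then $\frac14\sum_{g\in\Gamma_\tau}\chi_e(g)\,gL$. It has square $-\frac12$, because the $gL$
are four disjoint $(-2)$-curves. Each edge of $\tau$ acts by changing the signs at the other two.

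(b) The eight lines on the quadric add up to $2h$. The rest follows from \eqref{eq:form}.

(c) By \eqref{eq:form}, $(\ell_\tau,\ell_\sigma)$ is an integer congruent modulo $2$ to the number
of common edges. It is non-negative, since distinct lines meet non-negatively. The same holds for
$(\ell_\tau,\ell_{\sigma'})$, and the two add up to $1$.
\end{proof}

On $F_4$ there are $6\cdot16=96$ classes $L+L'$, where $L$ and $L'$ lie in opposite rulings of one
of the $Q_k^\pm$. Transport them to $X$ along a fixed path, and call the results the \emph{conic
classes}. A conic class $c$ has $\bar c=\eta$, so it lies in $\Pic X$, and $\xi(c)$ is $\pm1$ on
the edges of two complementary triangles and $0$ elsewhere. As $c^2=-2$ and $c\cdot h=2$,
Riemann--Roch shows that $c$ is the class of a smooth conic or a sum of two lines.

\begin{prop}\label{prop:K}
The lattice $K$ is generated by differences of conic classes, and $|\det K|=2^9$. Moreover
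$K\subset\zz^{15}$, $K\cap2\zz^{15}=2D_{15}$, and every vector of $K$ outside $2D_{15}$ has at
least eight odd entries.
\end{prop}

\begin{proof}
We may take $X=F_4$. Let $K'\subset K$ be spanned by the differences of conic classes. By Lemma
\ref{lem:line}(a) it contains $2\epsilon_e\pm2\epsilon_f$ whenever $e\ne f$ are edges of one of the
twelve triangles which occur on $F_4$. These are the triangles containing $12$, $34$ or $56$. They
link every edge to one of those three, which are in turn linked through $23$ and $45$. Hence
$K'\supset2D_{15}$.

Pairing with $2D_{15}$ now shows that
\begin{equation}\label{eq:dual}
\xi(H)\subset D_{15}^*=\zz^{15}\cup(\zz+\tfrac12)^{15}.
\end{equation}
A class $\lambda\in K$ has $|\xi(\lambda)|^2=-2\lambda^2\in4\zz$. So $\xi(\lambda)$ lies in
$\zz^{15}$, and its number of odd entries is divisible by $4$. The value $|\xi(\lambda)|^2=4$ is
impossible, since $\lambda$ or $-\lambda$ would be effective of degree $0$. Thus
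$2\epsilon_e\notin K$, which gives $K\cap2\zz^{15}=2D_{15}$. Nor can there be exactly four odd
entries, since such a vector is congruent modulo $2D_{15}$ to one with four entries $\pm1$ and the
rest $0$.

So $\mathcal C=K/2D_{15}$ is a subspace of $\ff_2^{15}$ whose non-zero words have weight at least
$8$. Each coordinate is non-zero on at most half of the words. This gives Plotkin's bound
$8(|\mathcal C|-1)\le\frac{15}2|\mathcal C|$, that is, $|\mathcal C|\le16$.

On the other hand, a conic class built on $\tau,\tau'$ has $\xi_e\equiv1+|e\cap\tau|\bmod 2$. The
difference of those built on $\tau$ and $\sigma$ therefore reduces to the image of
$\tau+\sigma\in\Gamma$ under the injective homomorphism $g\mapsto(|e\cap g|\bmod2)_e$. Taking
$\tau=234$ and $\sigma=134,124,123,345$ gives $12,13,14,25$, which generate $\Gamma$. Hence $K'$
already supplies $16$ words, and $K'=K$. Finally $[\zz^{15}:K]=2^{16}/16=2^{12}$, so
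$|\det K|=2^{24}\cdot2^{-15}=2^9$.
\end{proof}

The rest of the proof takes place in the group
\[
I=\{\bar\lambda:\lambda\in H,\ \xi(\lambda)\in\zz^{15}\},
\]
equipped with the form $(\ ,\ )$. It contains $\eta$ and the $\ell_\tau$.

\begin{prop}\label{prop:I}
$I$ is a unimodular lattice of signature $(3,4)$, and $H^\Gamma=2I^{\ev}$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:nikulin}(a), the group $\bar H$ of all averages is the dual of $H^\Gamma$ for
the intersection form, and $|\det H^\Gamma|=2^9$. So $|\det\bar H|=2^7\cdot2^{-9}=\frac14$ for
the doubled form. By \eqref{eq:dual}, $I$ has index at most $2$ in $\bar H$, whence
$|\det I|\le1$. But $I$ is integral by \eqref{eq:form}, so it is unimodular.

If $\mu\in H^\Gamma$ then $(\mu,I)\subset2\zz$ by \eqref{eq:form}, so $\mu\in2I$. Now let
$\lambda\in H$ have $\xi(\lambda)\in\zz^{15}$. Then $2\bar\lambda\in H$ if and only if
$2\xi(\lambda)\in K$. By Proposition \ref{prop:K} this means that $|\xi(\lambda)|^2$ is even, and
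by \eqref{eq:form} that $(\bar\lambda,\bar\lambda)$ is even.
\end{proof}

\subsection{The lattice spanned by the averaged lines}

Fix one of the seven cases and let $X\in Z$. Write $\ell_j=\ell_{\tau_j}$, and let $P\subset I$ be
spanned by $\eta$ and the $\ell_j$ with $j\in J$. By Lemma \ref{lem:line} the $\ell_j$ have square
$-1$ and are pairwise orthogonal, except that $(\ell_1,\ell_4)=1$.

\begin{prop}\label{prop:P}
The vectors $\eta$ and $\ell_j$, $j\in J$, form a basis of $P$. The lattice $P$ is primitive in
$I$, and its orthogonal complement $P^\perp\subset I$ has the genus of the odd lattice $W$ of
Table \ref{tab:lattices}.
\end{prop}

\begin{proof}
If the $\ell_j$ are orthogonal, then $\eta+\sum\ell_j$ is orthogonal to them and has square
$2+|J|$. The same applies to $\XX_{C,D}$ after replacing $\ell_4$ by $\eta-\ell_4$. So
\[
P\cong\lat{-1}^{\oplus|J|}\oplus\lat{2+|J|}\qquad\text{for }\XX,\ \XX_{C,D,E},\ \XX_{C,D},\ \XX_B,\ Y.
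\]
For $\XX_C$ and $F_4$ we split off $\ell_1,\dots,\ell_k$, with $k=2$ and $k=3$ respectively. What
remains is spanned by $\eta+\ell_2+\dots+\ell_k-\ell_4$ and $\varphi=\ell_1+\ell_4$, with Gram
matrix $\left(\begin{smallmatrix}k-2&2\\2&0\end{smallmatrix}\right)$. So
\[
P\cong\lat{-1}^{\oplus2}\oplus U\lat2\quad\text{for }\XX_C,\qquad
P\cong\lat{-1}^{\oplus3}\oplus\lat1\oplus\lat{-4}\quad\text{for }F_4.
\]
All these Gram matrices are non-singular, which proves the first claim.

For $Y$, the determinant of $P$ is square-free, so $P$ is primitive. For $F_4$, the group $P^*/P$
is cyclic of order $4$ and its element of order $2$ is $\varphi/2$. If $P$ were not primitive, the
isotropic vector $\varphi/2$ would lie in $I^{\ev}$, and so $\varphi\in H$ by Proposition
\ref{prop:I}. For lines $L_1,L_4$ of types $\tau_1,\tau_4$, the class $L_1+L_4-\varphi\in K$ would
then have exactly four odd entries, contradicting Proposition \ref{prop:K}. In both cases it
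follows that $P^\perp$ has rank $2$ and a cyclic discriminant group of even order. It is therefore
odd, because an even lattice of rank $2$ and even determinant has all its products even.

In the other five cases, transport along a path in $Z$ from $X$ to $F_4$. The lines of Lemma
\ref{lem:eight} move continuously, so the basis of $P$ becomes part of the basis found for $F_4$.
Hence $P$ is primitive, and $P^\perp$ contains an odd lattice, so it is odd.

Thus $P^\perp$ is always odd of signature $(2,4-|J|)$, with discriminant bilinear form $-b_P$. The
same is true of $W$, by inspection; for $\XX_B$ and $Y$ use $-\frac15\equiv\frac{2^2}5$ and
$-\frac16\equiv\frac12+\frac13$ modulo $\zz$. Now apply Theorem \ref{thm:nikulin}(b).
\end{proof}

\subsection{Rank, generators and lines}

From now on $X$ is a very general member of $Z$.

\begin{prop}\label{prop:pic}
The group $\Pic X$ has rank $16+|J|$, and its image under averaging is $P$. It is generated by the
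conic classes and the lines of types $\tau_j$, $j\in J$. The transcendental lattice of $X$ has the
genus of the lattice $T$ of Table \ref{tab:lattices}.
\end{prop}

\begin{proof}
The space $\Pic X\otimes\qq$ contains $K$ and $P$, so its dimension $\rho$ is at least $16+|J|$.
For $Y$ and $F_4$ this is the maximum, $20$. In the other cases we use Griffiths' description of
the period map \cite[Ch.\ 6]{Vo}: the kernel of its differential at a smooth quartic consists of
the quartic forms in the Jacobian ideal. At $F_4$ this ideal is $(x^3,y^3,z^3,w^3)$, and the four
forms multiplying $B,C,D,E$ are independent modulo it. So the period map of $Z$ is an immersion
near $F_4$. As $X$ is very general, its algebraic classes stay algebraic under transport in $Z$.
The periods near $F_4$ are thus orthogonal to a fixed lattice of rank $\rho$, and lie on a quadric
of dimension $20-\rho$. Hence $4-|J|\le20-\rho$, and $\rho=16+|J|$.

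Let $\lambda\in\Pic X$. We now know that $\bar\lambda\in P\otimes\qq$. By Proposition \ref{prop:P}
there is a vector $\nu\in P^\perp$ of odd square, and then $I=I^{\ev}+\zz\nu$. We have
$(\bar\lambda,\nu)=0$. For $\mu\in I^{\ev}$ we have $(\bar\lambda,\mu)=\lambda\cdot2\mu\in\zz$,
because $2\mu\in H$. So $\bar\lambda\in I^*=I$, and $\bar\lambda\in P$ by primitivity. Subtracting
multiples of a conic class and of lines of types $\tau_j$, we reach $\bar\lambda=0$, that is,
$\lambda\in K$. Proposition \ref{prop:K} then gives the statement on generators.

Finally, the transcendental lattice consists of the vectors of $H^\Gamma=2I^{\ev}$ orthogonal to
$P$. As $2\mu\cdot2\mu'=2(\mu,\mu')$, it is isometric to $(P^\perp)^{\ev}\lat2$, which has the
genus of $W^{\ev}\lat2=T$.
\end{proof}

\begin{prop}\label{prop:count}
The surface $X$ contains no lines besides those counted in Table \ref{tab:families}.
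\end{prop}

\begin{proof}
For $\lambda\in\Pic X$, consider the graph formed by the edges $e$ with $\xi_e(\lambda)$ odd. All
its vertices have even valency, and its number of edges is congruent to $\lambda\cdot h$ modulo
$2$. Indeed, both properties are additive and hold for the generators in Proposition
\ref{prop:pic}. So for any line $L\subset X$, the vector $\xi(L)$ has at least three odd entries.

Write $\bar L=a\eta+\sum n_j\ell_j$ with integer coefficients, where $n_j=0$ for $j\notin J$, and
put
\[
d=\sum n_j,\qquad r=(n_1-n_4)^2+n_2^2+n_3^2+n_5^2.
\]
The degree of $L$ is $2a+d=1$. So $d$ and $r$ are odd, and the $n_j$ determine $a$. We have
$(\bar L,\bar L)=2a^2+2ad-r=\frac12(1-d^2)-r$. By \eqref{eq:form}, the equation $L^2=-2$ becomes
\[
|\xi(L)|^2+r+\tfrac12(d^2-1)=4.
\]
This forces $|\xi(L)|^2=3$, $r=1$ and $d=\pm1$.

Two lines with the same average differ by a vector of $K$ with at most six odd entries, which must
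lie in $2D_{15}$. So their vectors $\xi$ have the same three non-zero entries $\pm1$, up to an
even number of sign changes. At most four lines therefore share an average.

It remains to count the possible averages. If $\{1,4\}\not\subset J$, then one $n_j$ is $\pm1$ and
the rest vanish, giving $2|J|$ possibilities. If $\{1,4\}\subset J$, we choose which of
$n_1-n_4$ and the other $n_j$ is non-zero, its sign, and the sign of $d$. These choices determine
all the $n_j$, giving $4(|J|-1)$ possibilities. So there are at most $8|J|$ or $16(|J|-1)$ lines
respectively, and these are the numbers in Table \ref{tab:families}.
\end{proof}

We can now state and prove the theorem in full.

\begin{thm}\label{thm:main}
Let $X$ be a very general member of one of the five families, or one of the surfaces $Y$ and
$F_4$. Then $\Pic X$ is generated by the lines and conics on $X$. The exact number of lines, the
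Picard rank and the isometry class of $\Pic X$ are as follows:
\begin{itemize}
\item $\XX$: no lines, rank $16$, and
$E_8\lat{-1}\oplus U\oplus D_5\lat{-2}\oplus\lat{-4}$;
\item $\XX_{C,D,E}$: $8$ lines, rank $17$, and
$E_8\lat{-1}\oplus U\oplus A_2\lat{-2}\oplus R_5\lat{-1}$;
\item $\XX_{C,D}$: $16$ lines, rank $18$, and
$E_8\lat{-1}\oplus U\oplus R_7\lat{-1}\oplus\lat{-8}$;
\item $\XX_B$: $24$ lines, rank $19$, and
$E_8\lat{-1}\oplus U\oplus D_8\lat{-1}\oplus\lat{-40}$;
\item $\XX_C$: $32$ lines, rank $19$, and
$E_8\lat{-1}\oplus U\oplus R_8\lat{-1}\oplus\lat{-8}$;
\item $Y$: $32$ lines, rank $20$, and
$E_8\lat{-1}^{\oplus2}\oplus U\oplus\lat{-4}\oplus\lat{-24}$;
\item $F_4$: $48$ lines, rank $20$, and
$E_8\lat{-1}^{\oplus2}\oplus U\oplus\lat{-8}\oplus\lat{-8}$.
\end{itemize}
\end{thm}

\begin{proof}
Propositions \ref{prop:pic} and \ref{prop:count} give the generators, the ranks and the lines. By
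Theorem \ref{thm:nikulin}(a), Proposition \ref{prop:pic} and Lemma \ref{lem:forms}, we have
$q_{\Pic X}\cong-q_T\cong-q_R$. So $\Pic X$ has the same signature and discriminant form as
$E_8\lat{-1}\oplus U\oplus R\lat{-1}$. Its rank is at least $16$, and its discriminant group needs
at most $\operatorname{rank}T\le6$ generators. The two lattices are therefore isometric by Theorem
\ref{thm:nikulin}(c).
\end{proof}

\begin{rem*}
In \cite{Bo} the last summand for $\XX_{C,D,E}$ is spanned by $e_1,e_2,e_3+e_5,e_4,2e_5$, where
$e_1,\dots,e_4$ are simple roots of $D_4\lat{-1}$ and $e_5$ generates $\lat{-2}$. This is
$R_5\lat{-1}$ when $e_3$ is the branch root. The Dynkin diagram drawn there makes $e_2$ the branch
root instead, and the statement cannot be read with that numbering. For then
$\frac12(e_1+e_3+e_5)$ would be an element of order $2$ and square $-\frac32$ in the discriminant
group. But all squares in $T$ are divisible by $4$, so $q_T$ takes integer values on elements of
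order $2$.
\end{rem*}

\end{document}
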